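# Looping kinetics of a Gaussian polymer with all its modes. Universal two-sided bounds for an arbitrary delocalized sink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact looping rates for a delocalized sink are available when the polymer is replaced by a single diffusing coordinate. When all modes of the chain are kept, the end-to-end motion has memory, and the two standard bounds on the looping time can both be wrong by arbitrarily large factors. Here we construct a time $T_*$ from one nonlinear diffusion equation in the end-to-end coordinate, whose only inputs are the sink and the end-to-end correlation function. We prove that the exact looping time $T$ of a chain started from equilibrium obeys $T_*\le T\le 47\,T_*$. The constant is the same for every Gaussian chain, every dimension, every shape, position and strength of the sink, and every rate of competing reactions. The looping yield is determined within a factor $2e^2$.

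---

Contact between distant segments of a chain is an elementary event in gene regulation and in the folding of proteins and RNA. Ganguly and Chakraborty [1] described the end-to-end distance as one harmonic Markov coordinate and, following Szabo, Lamm and Weiss [2], replaced a delocalized sink by finitely many $\delta$-functions. They obtained the average rate constant as a ratio of determinants built from localized-sink rate constants. This solution does not extend to a chain with many modes, whose end-to-end vector is not Markovian. For such chains the standard tools are the closure of Wilemski and Fixman (WF) [3] and the single-coordinate reduction of Szabo, Schulten and Schulten (SSS) [4]. These bound the looping time from above and from below, respectively [5–7]. Later work has given Jensen-type bounds on survival probabilities [8], a formal iterative solution in one dimension [9], and small-sink asymptotics [10]. There is also a non-Markovian theory that agrees well with simulations but assumes Gaussian reactive conformations [11]. To our knowledge, none of these comes with an error bound that is uniform in the chain and the sink. We give an expression that has such a bound, and we show that the WF and SSS expressions have none.

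We write the chain in normal coordinates $\xi=(\xi_1,\dots,\xi_n)$, scaled to unit equilibrium variance, with relaxation rates $\lambda_p>0$. The end-to-end vector is $R=C\xi\in\mathbb R^d$, where $C$ is any matrix of rank $d$. The distribution of open chains obeys

$$
\frac{\partial P}{\partial t}=\Big[\sum_{p}\lambda_p\,\partial_p(\partial_p+\xi_p)-k-S(R)\Big]P .\tag{1}
$$

Here $k\ge0$ is the rate of competing reactions, called $k_s$ in Ref. [1]. The sink $S\ge0$ is any bounded measurable function with $\langle S\rangle>0$. Brackets denote equilibrium averages, and the chain starts from equilibrium. Without reactions, the end-to-end correlation matrix is

$$
\Phi(t)=\langle R(t)R(0)^{\mathsf T}\rangle=Ce^{-t\Lambda}C^{\mathsf T},\qquad \Lambda=\operatorname{diag}(\lambda_p).\tag{2}
$$

This covers Rouse chains, preaveraged Zimm chains, and Gaussian semiflexible or branched molecules. The model of Ref. [1] is the case $n=d=1$ with $\Phi(t)=2Nb^2e^{-2t/\tau_R}$.

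From the survival probability $F(t)=\int P\,d\xi$ we define the average rate constant, the looping time and the yield:

$$
k_I^{-1}=\int_0^\infty F(t)\,dt,\qquad T=\frac1{k_I-k},\qquad Y=1-\frac{k}{k_I}.\tag{3}
$$

For $k=0$, $T$ is the mean looping time. For $k>0$, $Y$ is the probability that looping precedes the competing reactions, and $1/(kY)=T+1/k$.

In place of Eq. (1) we consider the $d$-dimensional equation

$$
\frac{\partial V}{\partial t}=-\frac12\sum_{i,j=1}^d\Phi'_{ij}(t)\,\frac{\partial^2V}{\partial x_i\partial x_j}-e^{-kt}V^2,\qquad V(0,x)=S(x).\tag{4}
$$

Since $-\Phi'(t)$ is positive definite, this is a heat equation with quadratic absorption. It has a unique bounded solution, and $0\le V\le\sup S$. Let $\langle\cdot\rangle_t$ denote evaluation at time $t$ followed by an average over a centred Gaussian $x$ of covariance $\Phi(t)$. We put

$$
T_*=\frac1{\langle S\rangle}+\int_0^\infty e^{-kt}\left[\frac{\langle V^2\rangle_t}{\langle V\rangle_t^2}-1\right]dt .\tag{5}
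$$

We shall prove that $T_*\le T\le47\,T_*$. The lower bound comes from enlarging the variational problem for $T$ until it is exactly solvable. The upper bound comes from showing that this enlargement gains at most a fixed factor. We take $k>0$ first and let $k\to0$ afterwards.

We begin with the two known variational principles [5–7]. Let $L=\sum_p\lambda_p(\partial_p^2-\xi_p\partial_p)$. Then $k_I^{-1}=\langle(k-L+S)^{-1}1\rangle$, so $k_I$ is the minimum of $\langle f(k-L+S)f\rangle$ subject to $\langle f\rangle=1$. Subtracting $k$ gives

$$
T=\sup_f\frac{\langle f\rangle^2}{H(f)},\qquad H(f)=\Big\langle\sum_p\lambda_p(\partial_pf)^2+Sf^2\Big\rangle+k\operatorname{Var}f .\tag{6}
$$

By density, it suffices to take $f(\xi)$ smooth and bounded, with bounded gradient.

For the second principle, let $g_0=k(k-L+S)^{-1}1$. It satisfies $g_0+(k-L)^{-1}Sg_0=1$ and $\langle Sg_0\rangle=kY$. In the nonnegative quadratic form $\langle Sg^2\rangle+\langle Sg\,(k-L)^{-1}Sg\rangle$, the scalar product of $g$ with $g_0$ is therefore $\langle Sg\rangle$. The Cauchy–Schwarz inequality gives

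$$
T=\min_g\frac{\langle Sg^2\rangle+\int_0^\infty e^{-kt}\big[\langle Sg\,e^{tL}Sg\rangle-\langle Sg\rangle^2\big]dt}{\langle Sg\rangle^2},\tag{7}
$$

where $g(\xi)$ is bounded. The choice $g=1$ in Eq. (7) gives $T_{\rm WF}$. Restricting Eq. (6) to functions of $R$ gives $T_{\rm SSS}$.

To enlarge the problem (7), we build an equilibrium conformation gradually, from its slow features to its fast ones. With an $n$-dimensional Brownian motion $B$, set

$$
X_u=\int_u^\infty\Lambda^{1/2}e^{-v\Lambda/2}\,dB_v,\qquad M_u=CX_u,\qquad \mathcal F_u=\sigma(X_v:v\ge u).\tag{8}
$$

The process $X$ is continuous and has independent increments. It runs from $X_\infty=0$ to an equilibrium conformation $X_0$, and $M_u$ has covariance $\Phi(u)$. We write $\mathbb E$ for expectation over this process. The Duhamel and Feynman–Kac forms of Eq. (4) are

$$
V(t,x)=\mathbb E\,S(x+M_0-M_t)-\int_0^te^{-ku}\,\mathbb E\big[V(u,x+M_u-M_t)^2\big]du,\tag{9}
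$$

$$
V(t,x)=\mathbb E\Big[S(x+M_0-M_t)\exp\Big(-\int_0^te^{-ku}V(u,x+M_u-M_t)\,du\Big)\Big].\tag{10}
$$

They show that $V$ is continuous and strictly positive for $0<t\le\infty$.

Write $V_u=V(u,M_u)$ and $\ell(t)=\int_0^te^{-ku}du$. From now on $S$ inside $\mathbb E$ means $S(M_0)$. For $0<t\le\infty$ define

$$
g^t=\exp\Big(-\int_0^te^{-ku}V_u\,du\Big),\qquad \nu=Sg^t .
$$

By Eq. (10), $\mathbb E(\nu|\mathcal F_u)=V_u\exp(-\int_u^te^{-kv}V_v\,dv)$ for $u\le t$. After multiplication by $e^{-ku}$ this is a derivative in $u$, and integration gives

$$
g^t+\int_0^te^{-ku}\,\mathbb E(\nu|\mathcal F_u)\,du=1 .\tag{11}
$$

Now let $g$ be any bounded functional of the whole path $X$, and consider the quadratic form

$$
\mathbb E[Sg^2]+\int_0^te^{-ku}\,\mathbb E\big[\mathbb E(Sg|\mathcal F_u)^2\big]du .
$$

By Eq. (11), the scalar product of $g$ with $g^t$ in this form is $\mathbb E[Sg]$. Also $\mathbb E[Sg^t]=\langle V\rangle_t$. The Cauchy–Schwarz inequality therefore gives

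$$
\frac1{\langle V\rangle_t}-\ell(t)=\min_g\frac{\mathbb E[Sg^2]+\int_0^te^{-ku}\operatorname{Var}\mathbb E(Sg|\mathcal F_u)\,du}{(\mathbb E[Sg])^2},\tag{12}
$$

with the minimum attained at $g^t$. This is a continuous version of the series–parallel rule for the conductance of a tree. The links between trees, capacities and equations with quadratic absorption are classical [12,13]. What must be added here is a comparison with the dynamics of the chain.

Averaging Eq. (9) gives $d\langle V\rangle_t/dt=-e^{-kt}\langle V^2\rangle_t$. Hence the left side of Eq. (12) is the expression (5) with its integral stopped at $t$. In particular,

$$
T_*=\frac1{V(\infty,0)}-\frac1k .\tag{13}
$$

Two copies of $X_0$ that are conditionally independent given $\mathcal F_u$ are jointly Gaussian with cross-covariance $e^{-u\Lambda}$. They thus have the same law as $\xi(0)$ and $\xi(u)$. For any bounded function $h$ it follows that

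$$
\mathbb E\big[\mathbb E(h(X_0)|\mathcal F_u)^2\big]=\langle h\,e^{uL}h\rangle .\tag{14}
$$

So Eq. (7) is Eq. (12) at $t=\infty$, restricted to functions of the endpoint $X_0$. This proves

$$
T_*\le T.\tag{15}
$$

For the opposite bound we must turn a functional of the path into a function of its endpoint at a controlled cost. Fix $0<t\le\infty$. The vector $\eta=X_0-X_t$ has independent Gaussian components with variances $v_p=1-e^{-\lambda_pt}$. Let $Q_s$ be the semigroup generated by $\sum_p\lambda_p(\partial_p^2-v_p^{-1}\eta_p\partial_p)$. It is reversible for the law of $\eta$, and its mode rates are

$$
\mu_p=\lambda_p/v_p\ge1/t .
$$

For $t=\infty$ it equals $e^{sL}$.

For the moment let $\nu\ge0$ be any bounded functional of $(X_u-X_t)_{0\le u\le t}$ with mean $W>0$. Put

$$
\bar\nu(\eta)=\mathbb E(\nu|\eta),\qquad m(u)=\mathbb E\big[\mathbb E(\nu|\mathcal F_u)^2\big].
$$

The function $m$ is bounded and nonincreasing. It satisfies $m\ge W^2$, with equality for $u\ge t$. We claim that for every $s>0$

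$$
\mathbb E[\bar\nu\,Q_s\bar\nu]\le\exp\int_0^1\ln m\big(sz^2/2\big)\,dz .\tag{16}
$$

The proof uses Nelson's hypercontractive inequality [14] in the following form. Let $\gamma$ be a centred Gaussian vector of any dimension, $\gamma'$ an independent copy, and $h\ge0$. Then

$$
\big\|\mathbb E\big(f(\gamma)\,\big|\,\gamma+\sqrt h\,\gamma'\big)\big\|_2\le\|f(\gamma)\|_r,\qquad r=1+\frac1{1+h}.\tag{17}
$$

Choose an integer $J\ge1$, put $u_0=\infty$, and for $j=1,\dots,J$ put

$$
u_j=\frac s2\Big(1-\frac jJ\Big)^2,\qquad \beta_j=1-\frac{j-1}J,\qquad h_j=\frac2{\beta_j}-2 .
$$

The increments $\eta_j=X_{\min(u_j,t)}-X_{\min(u_{j-1},t)}$ are independent and sum to $\eta$. Some of them may vanish, which is harmless. Using copies $\eta_j'$ that are independent of each other and of the path, form the noisy increments $\zeta_j=\eta_j+\sqrt{h_j}\,\eta_j'$.

We have $h_1=0$. For $j\ge2$ we have $\beta_j\ge\sqrt{2u/s}$ on $[u_j,u_{j-1}]$, and component $p$ of $\eta_j$ has variance at most $\lambda_p(u_{j-1}-u_j)$. The total noise in component $p$ of $\sum_j\zeta_j$ therefore has variance at most

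$$
\lambda_p\int_0^{s/2}\Big(2\sqrt{\frac{s}{2u}}-2\Big)du=\lambda_ps\le v_p\,(e^{\mu_ps}-1).
$$

Add further independent Gaussian noise to $\sum_j\zeta_j$ until this variance is exactly $v_p(e^{\mu_ps}-1)$, and call the result $\zeta$. Then $\eta$ and $(e^{-\mu_ps/2}\zeta_p)_p$ are distributed as two states of the stationary $Q$-process a time $s/2$ apart. Conditional expectation contracts $L^2$, so

$$
\mathbb E[\bar\nu\,Q_s\bar\nu]^{1/2}=\|\mathbb E(\nu|\zeta)\|_2\le\|\mathbb E(\nu|\zeta_1,\dots,\zeta_J)\|_2 .\tag{18}
$$

Let $\psi=\mathbb E(\nu|\eta_1,\dots,\eta_J)$. Write $\|\psi\|_{(r_1,\dots,r_J)}$ for the iterated norm that takes $L^{r_J}$ in $\eta_J$ first and $L^{r_1}$ in $\eta_1$ last. The exponent that Eq. (17) assigns to $h_j$ satisfies $1/r_j=1-\beta_j/2$, so $r_j\le2$.

Apply Eq. (17) in the first variable. Minkowski's integral inequality then moves the resulting $L^{r_1}$ norm outside the $L^2$ norm in the remaining variables. Repeating this for $j=2,\dots,J$ bounds the right side of Eq. (18) by $\|\psi\|_{(r_1,\dots,r_J)}$.

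Let $r^{(i)}$ be the list of $i$ exponents equal to 2 followed by $J-i$ exponents equal to 1. A fraction $\beta_j$ of the indices $i=1,\dots,J$ satisfy $i\ge j$. Hence $1/r_j$ is the average over $i$ of $1/r^{(i)}_j$. Hölder's inequality, applied in each variable in turn, gives

$$
\|\psi\|_{(r_1,\dots,r_J)}\le\prod_{i=1}^J\|\psi\|_{r^{(i)}}^{1/J}.
$$

Because $\psi\ge0$, the inner $L^1$ norms are conditional expectations. Thus

$$
\|\psi\|_{r^{(i)}}=\|\mathbb E(\nu|\eta_1,\dots,\eta_i)\|_2\le m(u_i)^{1/2}.
$$

We conclude that $\mathbb E[\bar\nu Q_s\bar\nu]\le\prod_i m(u_i)^{1/J}$. The logarithm of this product is a Riemann sum of a bounded monotone function, and letting $J\to\infty$ proves Eq. (16).

We integrate Eq. (16) by the argument used for the Carleman–Knopp inequality [15]. Since $\int_0^13z^2dz=1$ and $\int_0^1\ln(z^2/2)\,dz=-\ln(2e^2)$, Jensen's inequality gives, for any $\kappa>0$,

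$$
e^{-\kappa s}\,\mathbb E[\bar\nu Q_s\bar\nu]\le2e^2\int_0^1\frac{z^2}2\,e^{-3\kappa sz^2}\,m(sz^2/2)\,dz .
$$

Integrating over $s$ and substituting $u=sz^2/2$, we obtain

$$
\int_0^\infty e^{-\kappa s}\,\mathbb E[\bar\nu Q_s\bar\nu]\,ds\le2e^2\int_0^\infty e^{-6\kappa u}\,m(u)\,du .\tag{19}
$$

We now return to $\nu=Sg^t$ and condition on $X_t=a$, for an arbitrary $a\in\mathbb R^n$. Until Eq. (24) is established, $\mathbb E$ refers to this conditional law. Then $\nu$ is a functional of the kind just considered, with $W=V(t,Ca)$, and Eq. (11) remains valid. Multiplying Eq. (11) by $\nu$ and averaging gives

$$
\mathbb E[S(g^t)^2]+\int_0^te^{-ku}m(u)\,du=W.\tag{20}
$$

This already determines the yield. Take $t=\infty$ and $a=0$, and use $g=\mathbb E(g^\infty|X_0)$ in Eq. (7). Then $Sg=\bar\nu$ and $\langle Sg^2\rangle\le\mathbb E[S(g^\infty)^2]$. Equations (19) and (20), with $\kappa=k$, give $T+1/k\le2e^2/W$. Together with Eqs. (13) and (15), this proves

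$$
\boxed{\ \frac{V(\infty,0)}{2e^2}\le kY\le V(\infty,0).\ }\tag{21}
$$

Equation (21) loses control of $T$ as $k\to0$. To retain it, we localize the estimate, keeping $t$ and $a$ arbitrary. Expand $\bar\nu-W$ in normalized Hermite eigenfunctions of $Q_s$, with coefficients $b_\alpha$ and decay rates $\omega_\alpha\ge1/t$. Define

$$
\Gamma(\kappa)=\int_0^\infty e^{-\kappa s}\big(\mathbb E[\bar\nu Q_s\bar\nu]-W^2\big)ds=\sum_\alpha\frac{b_\alpha^2}{\omega_\alpha+\kappa}.
$$

Write $\ell=\ell(t)$. From $e^{-y}\le1/(1+y)$ we get $\omega_\alpha+k\ge1/t+k\ge1/\ell$. With $\kappa=k+1/(2\ell)$ it follows that $\Gamma(k)\le\frac32\Gamma(\kappa)$. Equation (19) gives

$$
\Gamma(\kappa)\le2e^2\int_0^te^{-6\kappa u}\,[m(u)-W^2]\,du+\Big(\frac{e^2}3-1\Big)\frac{W^2}\kappa .
$$

Using $6\kappa\ge k$, $1/\kappa\le2\ell$ and Eq. (20), we find

$$
\mathbb E[S(g^t)^2]+\Gamma(k)\le W^2A(t,a),\tag{22}
$$

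where

$$
A(t,a)=3e^2\Big[\frac1{V(t,Ca)}-\ell(t)\Big]+(e^2-3)\,\ell(t).\tag{23}
$$

Let $f=f(X_0)$ be a trial function for Eq. (6). Let $H_{t,a}(f)$ be $H(f)$ with the average and the variance taken conditionally on $X_t=a$. We have the identity $W\,\mathbb Ef=\mathbb E[Sg^tf]-\operatorname{Cov}(\bar\nu,f)$. Its two terms obey

$$
(\mathbb E[Sg^tf])^2\le\mathbb E[S(g^t)^2]\;\mathbb E[Sf^2],
$$

$$
\operatorname{Cov}(\bar\nu,f)^2\le\Gamma(k)\Big(\mathbb E\sum_p\lambda_p(\partial_pf)^2+k\operatorname{Var}f\Big).
$$

The second bound is the Cauchy–Schwarz inequality in the Hermite basis. Combining the two bounds by Cauchy–Schwarz and using Eq. (22), we arrive at

$$
\mathbb E(f\,|\,X_t=a)^2\le A(t,a)\,H_{t,a}(f).\tag{24}
$$

It remains to choose the time at which Eq. (24) is used. Suppose first that $\ell(\infty)V(\infty,0)\le2/3$. Then Eq. (13) gives $\ell(\infty)\le2T_*$. Equations (6) and (24), with $t=\infty$ and $a=0$, yield

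$$
T\le A(\infty,0)\le(5e^2-6)\,T_*<31\,T_* .
$$

Suppose instead that $\ell(\infty)V(\infty,0)>2/3$. Let $t$ decrease from $\infty$, and let $\theta$ be the first value at which $\ell(t)V_t=2/3$. The process $\ell(t)V_t$ is continuous and tends to zero as $t\to0$, so $0<\theta<\infty$. Moreover, $\theta$ is a stopping time for $(\mathcal F_t)$ read in this direction. At that time

$$
A(\theta,X_\theta)=\big(\tfrac52e^2-3\big)\,\ell(\theta).\tag{25}
$$

To bound the mean of $\ell(\theta)$, put $U=\ell-\ell^2V$. Equation (4) gives

$$
\frac{\partial U}{\partial t}+\frac12\sum_{i,j}\Phi'_{ij}\frac{\partial^2U}{\partial x_i\partial x_j}=e^{-kt}(1-\ell V)^2\ge0 .
$$

Hence $U(t,M_t)$ is a bounded supermartingale as $t$ decreases. Optional stopping gives

$$
\tfrac13\,\mathbb E\,\ell(\theta)=\mathbb E\,U(\theta,M_\theta)\le U(\infty,0)=\frac{T_*}{1+kT_*}\le T_* .\tag{26}
$$

By the strong Markov property, Eq. (24) applies to $\mathbb E(f|\mathcal F_\theta)$ with $(t,a)=(\theta,X_\theta)$. The mean conditional variance is at most the variance, so $\mathbb E\,H_{\theta,X_\theta}(f)\le H(f)$. Taking square roots in Eq. (24), averaging, and using Eqs. (25) and (26), we get

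$$
\langle f\rangle^2\le\mathbb E\,A(\theta,X_\theta)\;\mathbb E\,H_{\theta,X_\theta}(f)\le\big(\tfrac{15}2e^2-9\big)\,T_*\,H(f).
$$

Since $\frac{15}2e^2-9<47$, Eq. (6) gives $T\le47\,T_*$ in both cases.

For the pure looping problem we let $k\downarrow0$. The time $T$ converges to its value at $k=0$, by monotone convergence in Eq. (3). For finite $t$, the derivation of Eq. (12) is also valid at $k=0$. Its right side increases with $t$ and decreases with $k$. For fixed $t$ it is continuous at $k=0$, because $e^{-kt}\le e^{-ku}\le1$. The two monotone limits $t\uparrow\infty$ and $k\downarrow0$ therefore commute, so $T_*$ also converges to its value at $k=0$. We have proved, for every $k\ge0$, that

$$
\boxed{\ T_*\le T\le47\,T_*,\qquad\text{equivalently}\qquad k+\frac1{47\,T_*}\le k_I\le k+\frac1{T_*}.\ }\tag{27}
$$

Several special cases follow. For an isotropic chain and a radial sink, Eq. (4) has a single space variable, however long the chain is. The constants do not depend on $S$, so Eqs. (21) and (27) hold uniformly as bounded sinks approach $\delta$-functions or a perfect absorber. They do not depend on $d$ either, so $R$ may collect the separations of any number of competing reactive pairs.

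For weak sinks the estimate becomes exact. If the term $V^2$ is dropped from Eq. (4), then Eq. (14) turns Eq. (5) into $T_{\rm WF}$. For a sink $\varepsilon S$ and $k>0$, Eq. (10) shows that $V$ differs from this linear solution by a factor between $\exp(-\varepsilon\sup S/k)$ and 1. Hence $T_{\rm WF}-T_*=O(\varepsilon)$. Since $T_*\le T\le T_{\rm WF}$, the time $T_*$ reproduces both the reaction-limited term of order $1/\varepsilon$ and the first diffusive correction.

The result also compares different molecules. Consider two isotropic chains with $\Phi_i(t)=\phi_i(t)I$, the same sink and the same $k$. If $\phi_1(0)=\phi_2(0)$ and $\phi_2(t)\le\phi_1(t)$ for all $t$, then

$$
T^{(2)}\le47\,T^{(1)}.\tag{28}
$$

Indeed, the minimizer in Eq. (12) depends only on the path $M$, so the minimum may be restricted to such functionals. Both paths can be realized as $M_u=w(\phi_i(u))$ with a single $d$-dimensional Brownian motion $w$. Conditioning on $\mathcal F_u$ then amounts to conditioning on $w$ up to time $\phi_i(u)$, and the variance in Eq. (12) increases with that time. Thus $T_*^{(2)}\le T_*^{(1)}$, and Eq. (27) gives Eq. (28). Faster decorrelation can therefore never slow looping by more than a universal factor.

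Finally, neither $T_{\rm WF}$ nor $T_{\rm SSS}$ obeys a uniform estimate of this kind, even for two modes in one dimension. Take $R=(\sqrt3\,\xi_1+\xi_2)/2$ and $k=1$. Let $S=K$ on $[-\frac12,\frac12]$ and $S=0$ elsewhere. We first let $\lambda_1\to0$ and $\lambda_2\to\infty$, and then let $K\to\infty$.

Put $\chi(y)=\Pr(|\sqrt3\,y+\xi_2|\le1)$. The autocorrelation of $S(R)-K\chi(\xi_1)$ at lag $u$ is at most $K^2e^{-\lambda_2u}$. In the first limit, therefore, $\int_0^tS(R(u))\,du\to tK\chi(\xi_1(0))$ in mean square. It follows that

$$
T\to\frac{\delta_K}{1-\delta_K},\qquad \delta_K=\Big\langle\frac1{1+K\chi(\xi_1)}\Big\rangle .
$$

As $K\to\infty$ we have $\delta_K\to0$, because $\chi>0$. We also have $K\delta_K\to\langle1/\chi\rangle=\infty$, because $\chi(y)\le\exp[-(\sqrt3|y|-1)^2/2]$ for large $|y|$.

The SSS model has the single rate $(3\lambda_1+\lambda_2)/4$, which diverges in the first limit. Applying Eq. (6) with $f=1$ and Eq. (7) with $g=1$ to that model shows that $T_{\rm SSS}\to1/\langle S\rangle$, which is proportional to $1/K$.

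For $T_{\rm WF}$, all terms in the Hermite expansion of the sink–sink correlation are nonnegative. Since $|R^2-1|\ge3/4$ on the sink, the term of degree two gives

$$
T_{\rm WF}\ge\frac9{32}\int_0^\infty e^{-t}\,\Phi(t)^2\,dt\to\frac{81}{512}.
$$

Thus $T_{\rm WF}/T$ and $T/T_{\rm SSS}$ both diverge in this example, while $T/T_*$ stays between 1 and 47.

Equation (27) is the main result. It takes the average rate constant for a delocalized sink from the one-coordinate model to every Gaussian chain, without discretizing the sink and without a closure assumption. It determines the rate up to a universal factor rather than exactly, and we do not claim that the constants $47$ and $2e^2$ are optimal. Non-equilibrium initial conditions and excluded-volume interactions are not covered.
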